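\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CMRD}{\C^{\mathrm{MRD}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Constant Dimension Codes\\ Containing a Lifted MRD Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest size of a code of length $n$, dimension $k$, and subspace distance
$2\delta\geq 4$ which contains a lifted maximum rank distance (MRD) code is
studied. Upper bounds on this size were found by Etzion and Silberstein, and were
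extended to all parameters by Heinlein and by Kurz. It is proved that, over every
finite field and for all large $n$, the resulting bound is attained if and only if
$k\leq 2\delta$. For $k>2\delta$ it is not attained for any $n$, but it is
asymptotically exact. Algebraic constructions which meet the bound are given for
$k=2\delta-1$ with no restriction on $q$ or $n$, and for $k=2\delta$ and
$n\geq5\delta$ when $\delta=2$ or $q\geq5$. For distance $4$ this decides whether
the bound is attained in all cases other than $(n,k)=(9,4)$.
\end{abstract}

\begin{IEEEkeywords}
constant dimension codes, hypergraph matchings, lifted MRD codes, spreads,
subspace polynomials.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{F}{or} two $k$-dimensional subspaces ($k$-subspaces in short) $X,X'$
of $\F_q^n$, the \emph{subspace distance} is
$$d_S(X,X')=2k-2\dim(X\cap X').$$
An $(n,M,2\delta,k)_q$ \emph{code} is a set of $M$ such subspaces at mutual
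distance at least $2\delta$, and $\cA_q(n,2\delta,k)$ is the largest possible $M$.
These codes correct errors in random network coding~\cite{KK}. We write $\G{n}{k}$
for the number of $k$-subspaces of $\F_q^n$. Throughout the paper
$$2\leq\delta\leq k\leq n-k,\qquad m=n-k,\qquad t=k-\delta+1 .$$

An \emph{MRD code} is a set of $q^{mt}$ matrices of size $k\times m$ over $\F_q$
whose pairwise differences have rank at least $\delta$~\cite{Del78,Gab85}. When $A$
runs over such a code, the row spaces of the matrices $[I_k~A]$ form an
$(n,q^{mt},2\delta,k)_q$ code $\CMRD$, a \emph{lifted MRD code}~\cite{SKK08}. Many
constructions of large codes proceed by adding codewords to $\CMRD$. Their limit is
$\bA_q(n,2\delta,k)$, the largest size of an $(n,M,2\delta,k)_q$ code which contains
a lifted MRD code.

Etzion and Silberstein~\cite[Theorems 10 and 11]{ES13} proved that
\begin{align}
\bA_q(n,2k-2,k)&\leq q^{2m}+\cA_q(m,2k-4,k-1),\qquad k\geq 3,\label{eq:ES1}\\
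\bA_q(n,2\delta,2\delta)&\leq q^{m(\delta+1)}+\G{m}{\delta}(q^m+q^{m-\delta})
+\cA_q(m,2\delta,2\delta).\label{eq:ES2}
\end{align}
Heinlein~\cite{Hei} extended these bounds to $k<3\delta$, and Kurz~\cite{Kurz} to
all parameters. Let $\Delta=\delta\lfloor k/\delta\rfloor$, so that
$\Delta-\delta<t\leq\Delta$, and for $0<i<t$ let
$$B_i=q^{(m-i)(t-i)}\G{m}{i}\G{k}{t-i}\Big/\G{k-i}{t-i}.$$
The general bound is $\bA_q(n,2\delta,k)\leq\cU_q(n,2\delta,k)$, where
\begin{equation}
\label{eq:U}
\cU_q(n,2\delta,k)=q^{mt}+\sum_{l=1}^{\Delta/\delta-1}B_{l\delta}
+\cA_q\bigl(m,2(\Delta-t+1),\Delta\bigr).
\end{equation}
It reduces to~(\ref{eq:ES1}) for $\delta=k-1$ and to~(\ref{eq:ES2}) for $k=2\delta$.

The second open problem of~\cite{ES13} asks whether~(\ref{eq:ES1}),
(\ref{eq:ES2}), and their analogs for other parameters are always attained. In that
paper~(\ref{eq:ES1}) is met for $k=3$ when $q^2+q+1\geq 2\lfloor n/2\rfloor-3$,
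and~(\ref{eq:ES2}) is met for $n=8$, $k=4$. Equality is also known for $n=3k-3$,
$\delta=k-1$~\cite{HK17,Hei}, and for $(n,2\delta,k)=(6l,4l,3l)$~\cite{Hei}. For
$n=2k$ and $k=2\delta-1$ it follows from the parallel construction of~\cite{LCF}.
For given $q$ and $k$, each of these results covers finitely many lengths. Kurz
conjectured, in a more general form, that~(\ref{eq:ES1}) is always
attained~\cite{Kurz}. (A proof proposed in an early version of that paper was
withdrawn.)

Our main result answers the problem for all large $n$, and in several families for
all or almost all $n$.

\begin{theorem}
\label{thm:main}
Let $q$ be a prime power and $2\leq\delta\leq k\leq n-k$. Then
$\bA_q(n,2\delta,k)=\cU_q(n,2\delta,k)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k=2\delta-1$;
\item[(b)] $k=2\delta$, $n\geq5\delta$, and one of the following holds:
$\delta=2$; $q\geq5$; $q\geq3$ and $\delta\geq7$;
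\item[(c)] $k\leq2\delta$ and $n\geq n_0(q,k)$.
\end{enumerate}
In the remaining range of dimensions we have:
\begin{enumerate}
\item[(d)] If $k>2\delta$, then $\bA_q(n,2\delta,k)<\cU_q(n,2\delta,k)$ for every
$n$, and
$$\lim_{n\to\infty}\frac{\bA_q(n,2\delta,k)-q^{mt}}{\cU_q(n,2\delta,k)-q^{mt}}=1 .$$
\end{enumerate}
\end{theorem}

In particular, the two optimality results of~\cite{ES13} extend, for every $q$, to
\begin{align*}
\bA_q(n,4,3)&=q^{2(n-3)}+\G{n-3}{2}, && n\geq6,\\
\bA_q(n,4,4)&=q^{3(n-4)}+\G{n-4}{2}(q^{n-4}+q^{n-6})+\cA_q(n-4,4,4), && n\geq10 .
\end{align*}
We do not prove that the bound is attained at every length when $k\leq2\delta$. For
each $q$ and $k$ at most finitely many lengths stay undecided.

Section~\ref{sec:bound} describes the codewords which can be added to $\CMRD$ and
shows that the bound is strict for $k>2\delta$. Parts (a) and (b) are proved in
Sections~\ref{sec:odd} and~\ref{sec:even}. Section~\ref{sec:large} contains the
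probabilistic arguments for (c) and for the limit in (d).
Section~\ref{sec:conclude} lists the questions which remain.

\section{Codes which contain a lifted MRD code}
\label{sec:bound}

\subsection{Types of subspaces}

Write $V=\F_q^n=K\oplus W$, where $K$ corresponds to the first $k$ coordinates and
$W$ to the last $m$, and let $\pi:V\to K$ be the projection. The \emph{type} of a
subspace $X$ is $\dim(X\cap W)$. The number of $u$-subspaces of type $j$ is
\begin{equation}
\label{eq:count}
q^{(m-j)(u-j)}\G{m}{j}\G{k}{u-j},
\end{equation}
since such a subspace $X$ is given by $X\cap W$, by $\pi X$, and by a linear map
$\pi X\to W/(X\cap W)$. For any two subspaces,
\begin{equation}
\label{eq:split}
\dim(X\cap X')\leq\dim(X\cap X'\cap W)+\dim(\pi X\cap\pi X').
\end{equation}
The next lemma is known~\cite{ES13,Hei,Kurz}.

\begin{lemma}
\label{lem:layers}
Two $k$-subspaces whose types differ by at least $\delta$ are at distance at least
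$2\delta$. If a code $\C$ of distance $2\delta$ contains $\CMRD$, then all the
codewords of $\C\setminus\CMRD$ have type at least $\delta$.
\end{lemma}
\begin{IEEEproof}
For types $i$ and $i'$, the right side of~(\ref{eq:split}) is at most $i+k-i'$.
This gives the first claim. The codewords of $\CMRD$ have type $0$ and contain
$q^{mt}\G{k}{t}$ distinct $t$-subspaces. By~(\ref{eq:count}) these are all the
$t$-subspaces of type $0$. A codeword of type less than $\delta$ contains one of
them, and so it belongs to $\CMRD$.
\end{IEEEproof}

Thus codes whose codewords have the types $\delta,2\delta,\ldots,\Delta$ can be
constructed separately and then joined to $\CMRD$. If $\Delta=k$, the last term
of~(\ref{eq:U}) is attained by an optimal code inside $W$.

Let $Y\subseteq W$ have dimension $i$, and let $X$ be uniformly distributed among
the $k$-subspaces with $X\cap W=Y$. Let $R$ be a subspace with $R\cap W\subseteq Y$
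and $\dim\pi R=s$. There are $q^{s(m-i)}\G{k}{s}$ subspaces of dimension $s$ in
$V/Y$ which meet $W/Y$ trivially, and $X/Y$ contains $\G{k-i}{s}$ of them. By
symmetry,
\begin{equation}
\label{eq:p}
\Pr[R\subseteq X]=p(i,s):=q^{-s(m-i)}\G{k-i}{s}\Big/\G{k}{s}.
\end{equation}
We have $p(i,s+1)\leq q^{-m}p(i,s)$, and hence $p(i,s)\leq q^{-sm}$. Also
$B_i=\G{m}{i}/p(i,t-i)$. Since $\G{m-i+u}{u}\leq(2q^{m-i})^u$, it follows for
$2\leq i<t$ and $1\leq u\leq i$ that
\begin{equation}
\label{eq:slack}
\G{m-i+u}{u}\frac{p(i,t-i+u)}{p(i,t-i)}\leq(2q^{-i})^u\leq\frac12 .
\end{equation}

\subsection{The upper bound and the case of equality}

The first assertion below is the bound of~\cite{Kurz}. Its proof is included because
the second assertion depends on it.

\begin{theorem}
\label{thm:strict}
We have $\bA_q(n,2\delta,k)\leq\cU_q(n,2\delta,k)$. If $k>2\delta$, then the
inequality is strict.
\end{theorem}
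\begin{IEEEproof}
Let $\C\supseteq\CMRD$. In each codeword $X$ of type at least $\Delta$ choose a
$\Delta$-subspace of $X\cap W$. Any two of these subspaces meet in dimension at most
$t-1<\Delta$, so their number is at most the last term of~(\ref{eq:U}).

Let $i\in\{\delta,2\delta,\ldots,\Delta-\delta\}$ and $s=t-i$. A codeword of type
$i'$, where $i\leq i'<i+\delta$, contains
$w(i')=q^{s(i'-i)}\G{i'}{i}\G{k-i'}{s}$ subspaces of dimension $t$ and type $i$.
Here $k-i'\geq s$. For $i'>i$,
$$\frac{w(i')}{w(i)}=\G{i'}{i}\prod_{v=k-i'+1}^{k-i}\frac{q^v-q^s}{q^v-1}>1,$$
because each factor of the product exceeds $1/2$ and $\G{i'}{i}\geq2^{i'-i}$.
By~(\ref{eq:count}), $V$ has $B_iw(i)$ subspaces of dimension $t$ and type $i$.
Hence at most $B_i$ codewords have a type in $[i,i+\delta)$. Together with
Lemma~\ref{lem:layers} this proves the bound.

Suppose that $k>2\delta$ and that $\C$ attains the bound. By the case $i=\delta$,
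every $t$-subspace of type $\delta$ lies in exactly one codeword, and this codeword
has type $\delta$. Since $t-2\geq\delta$, there is a $(t-2)$-subspace $R$ of type
$\delta$. The image of $W$ in $V/R$ has dimension $m-\delta$ and codimension
$2\delta+1$. Therefore $R$ lies in $q^{2(m-\delta)}\G{2\delta+1}{2}$ subspaces of
dimension $t$ and type $\delta$. Each codeword of type $\delta$ through $R$ contains
$\G{\delta+1}{2}$ of them. The latter number is prime to $q$, so it divides
$\G{2\delta+1}{2}$. Equivalently,
$$\frac{q^{\delta+1}-1}{q-1}\quad\text{divides}\quad
\frac{q^{2\delta+1}-1}{q-1}\,(q^\delta+1).$$
The two fractions are coprime, as $\gcd(\delta+1,2\delta+1)=1$. Hence
$q^\delta+\cdots+q+1$ divides $q^\delta+1$, which is impossible for $\delta\geq2$.
\end{IEEEproof}

\section{Construction for $(n,M,2\delta,2\delta-1)_q$ codes}
\label{sec:odd}

A \emph{linearized polynomial} $\sum_ia_ix^{q^i}$ over $F=\F_{q^m}$ defines an
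$\F_q$-linear map on $F$. If it is nonzero and has degree at most $q^e$, then its
kernel has dimension at most $e$. For a $\delta$-subspace $Y$ of $F$, the
\emph{subspace polynomial} $L_Y(x)=\prod_{y\in Y}(x-y)$ is linearized, is monic of
degree $q^\delta$, and has kernel $Y$~\cite[Ch.~3.4]{LN}.

\textbf{Construction I:} Identify $W$ with $F$ and $K$ with a $k$-subspace of $F$,
so that $V=K\times F$. For a $\delta$-subspace $Y$ of $F$ and $\lambda\in F^*$ let
$$E_{Y,\lambda}=\{(\lambda L_Y(y),\,y)~:~y\in F,~\lambda L_Y(y)\in K\}.$$
The linear map $F\to F/K$ induced by $\lambda L_Y$ has a kernel of dimension at
least $m-(m-k)=k$. Thus $\dim E_{Y,\lambda}\geq k$, and $E_{Y,\lambda}\cap W=Y$. Let
$X_{Y,\lambda}$ be any $k$-subspace with
$Y\subseteq X_{Y,\lambda}\subseteq E_{Y,\lambda}$. It has type $\delta$.

\begin{theorem}
\label{thm:odd}
For all $q$ and all $n\geq2k$,
\begin{align*}
\bA_q(n,2\delta,k)&=q^{m\delta}+\G{m}{\delta} &&\text{if }k=2\delta-1,\\
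\bA_q(n,2\delta,k)&\geq q^{m(\delta+1)}+\G{m}{\delta}(q^m-1)+\cA_q(m,2\delta,2\delta)
&&\text{if }k=2\delta .
\end{align*}
\end{theorem}
\begin{IEEEproof}
The second coordinate embeds $X_{Y,\lambda}\cap X_{Y',\lambda'}$ into the kernel of
$\lambda L_Y-\lambda'L_{Y'}$. For $(Y,\lambda)\neq(Y',\lambda')$ this polynomial is
nonzero, so the intersection has dimension at most $\delta$. With
Lemma~\ref{lem:layers} this gives the second claim.

If $\lambda=\lambda'=1$ and $Y\neq Y'$, then the leading terms cancel, and the
intersection has dimension at most $\delta-1$. Hence for $k=2\delta-1$ all the
$\G{m}{\delta}$ subspaces $X_{Y,1}$ can be added to $\CMRD$. In this case
$t=\Delta=\delta$ and $\cA_q(m,2,\delta)=\G{m}{\delta}$, so the bound~(\ref{eq:U})
is attained.
\end{IEEEproof}

This proves Theorem~\ref{thm:main}(a).

\begin{remark}
If $n=2k$, then $K=F$, and the new codewords have the form $[A~I_k]$ with $A$ of
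low rank. This is the parallel construction of~\cite{XC,LCF}, which rests on
constant-rank codes~\cite{GY}. The step which makes it work for $n>2k$ is to
intersect the whole graph of $\lambda L_Y$ with $K\times F$.
\end{remark}

\section{Constructions for $(n,M,2\delta,2\delta)_q$ codes}
\label{sec:even}

Let $k=2\delta$. By Lemma~\ref{lem:layers}, the bound is attained as soon as there
is a code of distance $2\delta$ with
\begin{equation}
\label{eq:goal}
B_\delta=\G{m}{\delta}(q^\delta+1)q^{m-\delta}
\end{equation}
codewords of type $\delta$. We build it recursively. The ingredients come from the
multilevel construction~\cite{ES09}, from the use of one-factorizations and
parallelisms in~\cite{ES13}, and from the coset construction~\cite{HK17}. The
leading coefficient of a linearized polynomial takes the role which the pending dots
have in~\cite{TR10,ES13}.

\subsection{Preliminaries for the constructions}

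For the recursion, let $V$ be any finite vector space over $\F_q$, and let $W$ be a
subspace of dimension $m$. Let $r\geq\delta$. A \emph{palette} is a family of
disjoint sets of $r$-subspaces, called \emph{classes}, all of the same size $z$,
such that
\begin{enumerate}
\item two members of the same class are at distance at least $2\delta$;
\item members of different classes are at distance at least $2\delta-2$.
\end{enumerate}

Suppose that a palette in $V/W$ is given, and let $\cY$ be a set of $b$-subspaces of
$W$. A \emph{full code over $\cY$} is a set of
$$|\cY|\,z\,q^{(m-b)(r-\delta+1)}$$
subspaces $X\subseteq V$ of dimension $r+b$, at mutual distance at least $2\delta$,
such that $X\cap W\in\cY$ and $(X+W)/W$ belongs to the palette. The code \emph{uses}
the classes in which the subspaces $(X+W)/W$ lie.

\begin{lemma}
\label{lem:union}
Let $\cY_1,\cY_2$ be disjoint sets of $b$-subspaces. The union of full codes over
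$\cY_1$ and $\cY_2$ is a full code if they use no common class. It is also a full
code if $b=\delta$ and $Y_1\cap Y_2=0$ for all $Y_1\in\cY_1$, $Y_2\in\cY_2$.
\end{lemma}
\begin{IEEEproof}
By~(\ref{eq:split}), with $\pi$ the map onto $V/W$, the distance of two codewords is
at least the distance of their intersections with $W$ plus the distance of their
images in $V/W$.
\end{IEEEproof}

\begin{lemma}
\label{lem:chart}
Suppose that $m\geq r+2b$ and that the members of $\cY$ have a common complement $N$
in $W$. For any one class there are $q^{m-b}$ full codes over $\cY$ which use only
this class, and which are themselves the classes of a palette in $V$.
\end{lemma}
\begin{IEEEproof}
Let $S$ be a member of the class, and write its preimage in $V$ as $D\oplus N$. Then
$\dim D=r+b\leq m-b=\dim N$. Identify $N$ with $\F_{q^{m-b}}$ and fix a linear
embedding of $D$ in this field. Put $e=r+b-\delta+1$, so that $b<e<r+b$. Each
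polynomial $f=\sum_{i=0}^ea_ix^{q^i}$ over $\F_{q^{m-b}}$ defines a map $D\to N$.
Its graph is an $(r+b)$-subspace of $V$ with image $S$ in $V/W$. The graphs of two
different polynomials meet in dimension at most $e$, and in dimension at most $e-1$
if the coefficients $a_e$ agree. The corresponding distances are at least
$2\delta-2$ and $2\delta$.

Every $Y\in\cY$ is the graph of a linear map from the $b$-subspace $D\cap W$ to $N$.
Every such map is induced by exactly one linearized polynomial of degree less than
$q^b$. Hence, for given $a_e$ and $Y$, exactly $q^{(m-b)(e-b)}$ of the graphs meet
$W$ in $Y$.

For each value of $a_e$ take these graphs, for all $Y\in\cY$ and all $S$. Graphs
which belong to different $S$ are at distance at least $2\delta$
by~(\ref{eq:split}). Since $e-b=r-\delta+1$, we obtain the required codes.
\end{IEEEproof}

For $1\leq b\leq\delta$, call the pair $(b,m)$ \emph{$c$-good} if, for all
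$V\supseteq W$ with $\dim W=m$, every palette of $(2\delta-b)$-subspaces of $V/W$
with $c$ classes admits a full code over the set of all $b$-subspaces of $W$.

\begin{lemma}
\label{lem:cut}
Let $0\leq a<b\leq\delta$ and $r=2\delta-b$. Let $W'\subseteq W$ have codimension
$h\geq r+2a$, and let $\bar\cY$ be a set of $a$-subspaces of $W/W'$ with a common
complement. Let $\cY$ be the set of $b$-subspaces of $W$ whose images in $W/W'$
belong to $\bar\cY$. If $(b-a,m-h)$ is $c$-good and $q^{h-a}\geq c$, then any one
class suffices for a full code over $\cY$.
\end{lemma}
\begin{IEEEproof}
Lemma~\ref{lem:chart}, applied to $V/W'\supseteq W/W'$, gives a palette of
$(r+a)$-subspaces of $V/W'$. It has $q^{h-a}\geq c$ classes, each of size
$z'=|\bar\cY|zq^{(h-a)(r-\delta+1)}$. For this palette there is a full code over all
the $(b-a)$-subspaces of $W'$. Its codewords meet $W$ in members of $\cY$, and their
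images in $V/W$ lie in the given class. Its size is
$$\G{m-h}{b-a}z'q^{(m-h-b+a)(r+a-\delta+1)}=|\cY|\,z\,q^{(m-b)(r-\delta+1)},$$
since $|\cY|=|\bar\cY|\G{m-h}{b-a}q^{a(m-h-b+a)}$.
\end{IEEEproof}

\subsection{The construction for distance $4$}

Fix a basis of $W$. The \emph{pivots} of a subspace are the positions of the leading
coefficients in its reduced row echelon form. Subspaces with the same pivots have a
common complement, spanned by the other basis vectors. Subspaces with disjoint sets
of pivots meet trivially. When Lemma~\ref{lem:cut} is applied below, $W'$ consists
of the vectors whose first $h$ coordinates vanish.

\begin{lemma}
\label{lem:seven}
Let $\delta=2$. For $b\in\{1,2\}$ and $m\geq4+b$, the pair $(b,m)$ is $7$-good.
\end{lemma}
\begin{IEEEproof}
We use induction on $m$. In each case the $b$-subspaces of $W$ are divided into
parts, and the full codes over the parts are joined by Lemma~\ref{lem:union}. Note
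that $m\geq r+2b$ and $q^3\geq7$.
\begin{itemize}
\item Case 1: $b=1$, $m\leq7$. Use Lemma~\ref{lem:chart} with one class for each
pivot.

\item Case 2: $b=1$, $m\geq8$. The pivots $1,2,3$ take three classes by
Lemma~\ref{lem:chart}. All the other pivots together take one class, by
Lemma~\ref{lem:cut} with $h=3$, $a=0$.

\item Case 3: $b=2$, $m\leq8$. A one-factorization of the complete graph $K_8$
divides the pairs of pivots into at most seven sets of disjoint pairs. Use one class
for each set, and apply Lemma~\ref{lem:chart} to each pair.

\item Case 4: $b=2$, $m\geq9$. Let $i<j$ be the pivots. The pairs with $j\leq4$ take
three classes, as in Case 3, by a one-factorization of $K_4$. For each
$i\in\{1,2,3\}$, the pairs with $j\geq5$ take one class, by Lemma~\ref{lem:cut} with
$h=4$, $a=1$; here $m-4\geq5$. The pairs with $i\geq4$ take one class, by
Lemma~\ref{lem:cut} with $h=3$, $a=0$; here $m-3\geq6$.
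\end{itemize}
In every case at most seven classes are used.
\end{IEEEproof}

\begin{theorem}
\label{thm:four}
For all $q$ and all $n\geq10$ we have $\bA_q(n,4,4)=\cU_q(n,4,4)$.
\end{theorem}
\begin{IEEEproof}
The $2$-subspaces of $\F_q^4$ can be partitioned into $q^2+q+1\geq7$ spreads, that
is, sets of $q^2+1$ subspaces which pairwise meet trivially~\cite{Den72,Beu74}.
These spreads form a palette in $V/W$. Lemma~\ref{lem:seven} with $b=2$ gives a code
of the size~(\ref{eq:goal}).
\end{IEEEproof}

Table~\ref{tab:sizes} compares some of the binary codes with earlier ones. Its last
row uses $\cA_2(8,4,4)\geq4801$, as does~\cite{CKMP}; see also~\cite{LF} for later
work on these parameters. Further values are
$$\bA_2(10,4,4)=314245,\qquad\bA_2(11,6,5)=263539,\qquad\bA_2(9,4,4)\geq37574 .$$
All these numbers are also lower bounds on $\cA_2(n,2\delta,k)$. Codes which contain
no lifted MRD code may be larger.

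\begin{table}[h]
\centering
\caption{Sizes of some binary codes}
\label{tab:sizes}
\begin{tabular}{|c|c|c|}
\hline
$(n,2\delta,k)$ & earlier code & Theorems~\ref{thm:odd} and~\ref{thm:four}\\
\hline\hline
$(13,4,3)$ & $1221296$~\cite{ES13} & $1222827$\\ \hline
$(14,4,3)$ & $4885184$~\cite{ES13} & $4892331$\\ \hline
$(12,4,4)$ & $19676797$~\cite{CKMP} & $20236417$\\ \hline
\end{tabular}
\end{table}

\subsection{The construction for larger distances}

A \emph{spread} of $\F_q^{2\delta}$ is here a set of $q^\delta+1$ subspaces of
dimension $\delta$ which pairwise meet trivially. We need many spreads such that
members of different spreads meet in dimension at most $1$. For $q=2$, pairs of such
spreads occur in the study of orthogoval planes~\cite{CIJ}. For $q\geq3$ a large
family is obtained from a norm argument of the kind used for twisted Gabidulin
codes~\cite{She16}.

\begin{lemma}
\label{lem:spreads}
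For $q\geq3$ there is a palette in $\F_q^{2\delta}$ whose classes are
$\frac{q^\delta-1}{q-1}$ spreads. For $q\geq5$ there is one with twice as many.
\end{lemma}
\begin{IEEEproof}
Let $E=\F_{q^\delta}$, let $\Nm:E\to\F_q$ be the norm, and let $\gamma$ generate
$\F_q^*$. Choose $\alpha\in E$ with $\Nm(-\alpha)=\gamma$, and choose $\beta\in E$
outside the set $\{y-\alpha y^{-q}:y\in E^*\}$. Define a semilinear map on $E^2$ by
$$\sigma(x,y)=(y^q,\ \alpha x^q+\beta y^q).$$
Its matrix has determinant $-\alpha$. The vector $\sigma(0,1)$ is not a multiple of
$(0,1)$. The vector $\sigma(1,y)$ is a multiple of $(1,y)$ only if
$y^{q+1}=\alpha+\beta y^q$, and this equation has no solution. Hence $v$ and
$\sigma v$ are independent over $E$ for every $v\neq0$. In particular, the
$\F_q$-linear map $1+c\sigma$ is invertible for each $c\in E$, and
$$\cS_c=\{(1+c\sigma)^{-1}P~:~P\text{ is a one-dimensional $E$-subspace of }E^2\}$$
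is a spread.

Let $c\neq c'$ and $I=(1+c\sigma)^{-1}P\cap(1+c'\sigma)^{-1}P'$. If $P=P'$, then
every $v\in I$ satisfies $v,\sigma v\in P$, so $I=0$. If $P\neq P'$, let $H$ be the
$E$-linear map which multiplies $P$ by $c'$ and $P'$ by $c$. Then $H-c$ maps into
$P$ and $H-c'$ maps into $P'$. For $v\in I$ it follows that
$v+H\sigma v\in P\cap P'$, that is, $v=-H\sigma v$.

Suppose that $v_1,v_2\in I$ are independent over $\F_q$. They are then independent
over $E$, since $v_2=\lambda v_1$ would give $\lambda^q=\lambda$. So
$d=\det(v_1,v_2)$ is nonzero and satisfies $d=-\alpha cc'd^q$. Taking norms,
$\gamma\Nm(c)\Nm(c')=1$.

For $q\geq3$ this cannot happen if we take only the elements $c$ of norm $1$. For
$q\geq5$ we may take those of norm $1$ or $\gamma$, since none of
$\gamma,\gamma^2,\gamma^3$ equals $1$.
\end{IEEEproof}

\begin{lemma}
\label{lem:cover}
Let $q\geq3$ and $\kappa=\log q/\log(q-1)$. The $a$-subspaces of $\F_q^h$ can be
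partitioned into at most $\kappa a(h-a)+2$ sets, each with a common complement.
\end{lemma}
\begin{IEEEproof}
A random subspace of codimension $a$ meets a given $a$-subspace nontrivially with
probability at most $q^{-a}\frac{q^a-1}{q-1}<\frac1{q-1}$. For $q\geq3$,
$$\G{h}{a}\leq q^{a(h-a)}\prod_{i\geq1}(1-q^{-i})^{-1}\leq(q-1)q^{a(h-a)}.$$
Choose $\lceil\kappa a(h-a)\rceil+1$ random subspaces of codimension $a$
independently. The expected number of $a$-subspaces which have no complement among
them is less than $1$.
\end{IEEEproof}

\begin{theorem}
\label{thm:even}
Let $q\geq5$ and $\delta\geq3$, or let $q\geq3$ and $\delta\geq7$. Then
$\bA_q(n,2\delta,2\delta)=\cU_q(n,2\delta,2\delta)$ for all $n\geq5\delta$.
\end{theorem}
\begin{IEEEproof}
Let $c=2\delta^3$. Lemma~\ref{lem:spreads} gives at least $c$ spreads; the extreme
cases are $62\geq54$ for $(q,\delta)=(5,3)$ and $1093\geq686$ for
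$(q,\delta)=(3,7)$. In view of~(\ref{eq:goal}), it suffices to show that $(b,m)$ is
$c$-good for $1\leq b\leq\delta$ and $m\geq2\delta+b$. We use induction on $m$. Note
that $\kappa<8/5$, and that $\kappa<6/5$ for $q\geq5$. Hence $5\kappa\leq2\delta$.
Put $h=2\delta+b-2$.
\begin{itemize}
\item Case 1: $m<h+2\delta+b$. Then $m-b\leq5\delta-3$. By Lemmas~\ref{lem:chart}
and~\ref{lem:cover}, the number of classes needed is at most
$\kappa\delta(5\delta-3)+2\leq5\kappa\delta^2\leq c$.

\item Case 2: $m\geq h+2\delta+b$. Take $W'$ of codimension $h$ in $W$. For
$0\leq a\leq b$ partition the $a$-subspaces of $W/W'$ by Lemma~\ref{lem:cover}, and
divide the $b$-subspaces of $W$ according to their images. A part with $a=b$ has a
common complement in $W$, so it takes one class by Lemma~\ref{lem:chart}. A part
with $a<b$ takes one class by Lemma~\ref{lem:cut} and the induction hypothesis,
since $h\geq2\delta-b+2a$ and $q^{h-a}\geq3^{2\delta-1}\geq c$. The number of parts
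is at most
$$\sum_{a=0}^{\delta}\bigl(\kappa a(3\delta-2-a)+2\bigr)
=\tfrac76\kappa(\delta^3-\delta)+2\delta+2
\leq\tfrac{28}{15}(\delta^3-\delta)+2\delta+2\leq c .$$
\end{itemize}
In both cases the codes are joined by Lemma~\ref{lem:union}.
\end{IEEEproof}

Theorems~\ref{thm:four} and~\ref{thm:even} give Theorem~\ref{thm:main}(b).

\section{Codes of large length}
\label{sec:large}

We return to $V=K\oplus W$. In this section $q$, $k$, $\delta$ are fixed and
$m\to\infty$. Implied constants depend only on the fixed parameters. Hypergraph
matchings were used in~\cite{BE12} to find $\cA_q(n,2\delta,k)$ asymptotically. For
exact results we need a matching which covers a prescribed set of vertices
completely.

\subsection{A matching lemma}

The following is the theorem of Delcourt and Postle~\cite[Theorem~1.16]{DP} in the
case where no submatchings are forbidden.

\begin{theorem}[\cite{DP}]
\label{thm:DP}
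For every integer $r\geq2$ and every $\beta\in(0,1)$ there are $D_0$ and $\alpha>0$
such that the following holds for $D\geq D_0$. Consider a hypergraph, with repeated
edges allowed, on the disjoint union $A\cup\Omega$. Suppose that each edge has at
most $r$ vertices, exactly one of them in $A$, and that any two vertices lie in at
most $D^{1-\beta}$ edges. If the degrees are at least $(1+D^{-\alpha})D$ in $A$ and
at most $D$ in $\Omega$, then some set of pairwise disjoint edges covers $A$.
\end{theorem}

We call the elements of $A$ \emph{tasks}, and use the theorem in the following form.

\begin{lemma}
\label{lem:match}
Fix $C\geq1$ and $0<\varepsilon<1$, and let $m$ be large enough. Suppose that each
task $a$ has a nonempty list of subsets of $\Omega$ of size at most $C$, with
repetitions allowed. Suppose that the lengths of the lists have a common multiple
which is at most $q^{Cm}$. Let $e_a$ be a uniformly random entry in the list of $a$,
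and assume that for all $a$ and all distinct $v,v'\in\Omega$,
\begin{enumerate}
\item[(M1)] $\sum_a\Pr[v\in e_a]\leq1-\varepsilon$;
\item[(M2)] $\Pr[v\in e_a]\leq Cq^{-m}$;
\item[(M3)] $\sum_a\Pr[v,v'\in e_a]\leq Cq^{-m}$.
\end{enumerate}
Then one entry can be chosen from each list so that the chosen sets are pairwise
disjoint.
\end{lemma}
\begin{IEEEproof}
By repeating the lists, give them a common length $D_1$ with
$q^m\leq D_1\leq q^{(C+1)m}$. Take an edge $\{a\}\cup e$ for each entry $e$ in the
list of $a$. Two vertices lie in at most $Cq^{-m}D_1\leq CD_1^{1-1/(C+1)}$ edges.
Now apply Theorem~\ref{thm:DP} with $D=\lceil(1-\varepsilon)D_1\rceil$ and
$\beta=1/(2C+2)$.
\end{IEEEproof}

\subsection{Dimensions $k\neq2\delta$}

We first show that the last term of~(\ref{eq:U}) is attained exactly. No information
on the structure of optimal codes is needed, because every code can be extended.

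\begin{lemma}
\label{lem:top}
Let $m$ be large enough, and let $\cY$ be any set of $\Delta$-subspaces of $W$ which
pairwise meet in dimension less than $t$. Then there are $k$-subspaces $X_Y$,
$Y\in\cY$, at mutual distance at least $2\delta$, with $X_Y\cap W=Y$.
\end{lemma}
\begin{IEEEproof}
The tasks are the members of $\cY$, and $\Omega$ is the set of $t$-subspaces not
contained in $W$. The list of $Y$ has one entry for each $k$-subspace $X$ with
$X\cap W=Y$, namely the set of members of $\Omega$ inside $X$.

Let $T\in\Omega$ have type $j=t-s$, so $s\geq1$. Each $t$-subspace of $W$ lies in at
most one member of $\cY$. Hence at most
$\G{m-j}{s}/\G{\Delta-j}{s}\leq(2q^{m-\Delta})^s$ members of $\cY$ contain
$T\cap W$. For each of them, $T\subseteq X$ has probability at most $q^{-sm}$
by~(\ref{eq:p}). This gives (M2), and the sum in (M1) is at most
$(2q^{-\Delta})^s\leq1/2$.

For distinct $T,T'\in\Omega$ let $R=T+T'$, let $j'$ be its type, and let
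$s'=\dim\pi R$. Then $s'\geq1$ and $j'+s'\geq t+1$. By the same count,
$O(q^{m\max(t-j',0)})$ members of $\cY$ contain $R\cap W$. Each contributes at most
$q^{-s'm}$ to the sum in (M3), so this sum is $O(q^{-m})$.

By Lemma~\ref{lem:match} the subspaces $X_Y$ can be chosen so that no two contain
the same member of $\Omega$. By the hypothesis, no two contain the same
$t$-subspace of $W$.
\end{IEEEproof}

\begin{lemma}
\label{lem:approx}
Let $2\leq i<t$ and $0<\varepsilon<1$. For large $m$ there is a code of distance
$2\delta$ with $\lfloor(1-\varepsilon)B_i\rfloor$ codewords, all of type $i$.
\end{lemma}
\begin{IEEEproof}
Take $\lfloor(1-\varepsilon)B_i\rfloor=O(q^{mt})$ tasks, and let $\Omega$ be the set
of all $t$-subspaces. Every list has one entry for each $k$-subspace $X$ of type
$i$, namely the set of its $t$-subspaces. A subspace $R$ of type $j$ lies in no such
$X$ if $j>i$. If $j\leq i$, it lies in a random $X$ with probability
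$$\G{m-j}{i-j}\,p(i,\dim R-j)\Big/\G{m}{i}=O(q^{-m\dim R}).$$
This gives (M2) and (M3). For a $t$-subspace of type $i$ the probability is $1/B_i$.
For a $t$-subspace of smaller type it is at most $1/(2B_i)$ by~(\ref{eq:slack}). So
(M1) holds, and Lemma~\ref{lem:match} applies.
\end{IEEEproof}

If $k<2\delta$, then the sum in~(\ref{eq:U}) is empty. Lemma~\ref{lem:top}, applied
to an optimal code $\cY$, and Lemma~\ref{lem:layers} then prove
Theorem~\ref{thm:main}(c) for these $k$. If $k>2\delta$, then
Lemmas~\ref{lem:layers}, \ref{lem:top}, and~\ref{lem:approx} give the limit in
Theorem~\ref{thm:main}(d). Together with Theorem~\ref{thm:strict} this proves (d).

\subsection{Dimension $k=2\delta$}

Now $t=\delta+1$. To reach~(\ref{eq:goal}) every $t$-subspace of type $\delta$ must
be covered, so (M1) cannot hold for these subspaces. We cover them algebraically, by
orbits of a group, and apply Lemma~\ref{lem:match} to the orbits of the other
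$t$-subspaces.

\begin{theorem}
\label{thm:evenlarge}
For all $q$ and $\delta\geq2$, and all large $n$, we have
$\bA_q(n,2\delta,2\delta)=\cU_q(n,2\delta,2\delta)$.
\end{theorem}
\begin{IEEEproof}
\emph{1) The groups.} Put $L=k\delta+2\delta+2$. Write
$W=W_0\oplus W_1\oplus\cdots\oplus W_\ell$, where $L\leq\dim W_0<L+k$ and
$\dim W_i=k$ for $i\geq1$. Let $W'=W_1\oplus\cdots\oplus W_\ell$. For a subspace
$Z\subseteq W$ of dimension at most $\delta$, let $J(Z)$ be the set of indices
$i\geq1$ such that some vector of $Z$ has its first nonzero component in $W_i$. This
set depends only on $Z\cap W'$, and $|J(Z)|\leq\dim Z$. Define
$$N_Z=\bigoplus_{i\geq1,\ i\notin J(Z)}W_i .$$
Then $N_Z\cap Z=0$ and $|N_Z|=\Theta(q^m)$.

Identify $K$ and each $W_i$, $i\geq1$, with $\F_{q^k}$. Let $G_Z$ be the additive
group of the maps $K\to N_Z$ whose components are multiplications by field elements.
It has two properties:
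\begin{itemize}
\item for each nonzero $x\in K$, the map $g\mapsto g(x)$ is a bijection
$G_Z\to N_Z$;
\item if $Z\subseteq Y$, then $G_Y\subseteq G_Z$.
\end{itemize}
An element $g\in G_Z$ acts on $V$ by $v\mapsto v+g(\pi v)$. This action preserves
$R\cap W$ and $\pi R$ for every subspace $R$. For a $t$-subspace $T$ with
$Z=T\cap W$ and $1\leq\dim Z<\delta$, let $[T]$ be its orbit under $G_Z$. Let
$\Omega$ be the set of these orbits.

\emph{2) The tasks.} Let $Y$ be a $\delta$-subspace of $W$. The space
$\bar W=W/(Y+N_Y)$ has bounded dimension, and this dimension is at least $\delta$.
Apply Lemma~\ref{lem:chart}, with $b=0$ and a spread of $V/W$, to
$\bar V=V/(Y+N_Y)$. We obtain a set $\Sigma_Y$ of $\delta$-subspaces of $\bar V$
which meet each other and $\bar W$ trivially, with
$$|\Sigma_Y|=\frac{(q^\delta+1)q^{m-\delta}}{|N_Y|}=\frac1{p(\delta,1)|N_Y|}=O(1).$$
Replace $\Sigma_Y$ by its image under a uniformly random automorphism of $\bar V$
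which preserves $\bar W$. Do this independently for all $Y$.

The tasks are the pairs $(Y,\Xi)$ with $\Xi\in\Sigma_Y$. A \emph{candidate} for
$(Y,\Xi)$ is a $k$-subspace $X$ with $X\cap W=Y$ whose image in $\bar V$ is $\Xi$.
Its entry in the list is the set of orbits $[T]\in\Omega$ with $T\subseteq X$.
Modulo $Y$, the candidates are the graphs of the linear maps from a fixed
$\delta$-dimensional space to $N_Y$. So the length of the list is $|N_Y|^\delta$,
which divides $q^{m\delta}$, and a random candidate satisfies
\begin{equation}
\label{eq:cand}
\Pr[R\subseteq X]\leq|N_Y|^{-\dim\pi R}=O(q^{-m\dim\pi R})
\end{equation}
for every subspace $R$.

\emph{3) The code.} Suppose that candidates $X_{Y,\Xi}$ with pairwise disjoint
entries have been chosen. Take all the subspaces $gX_{Y,\Xi}$ with $g\in G_Y$. Each
of them is again a candidate for $(Y,\Xi)$.

Two of them with the same $Y$ and different $\Xi$ meet inside $Y+N_Y$, and so they
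meet in $Y$. Let $X$ be a candidate, let $g\in G_Y$ be nonzero, and let
$v\in X\cap gX$. Then $g(\pi v)\in X\cap N_Y=0$, so $\pi v=0$ and $v\in Y$. Hence
each $Y$ yields $|\Sigma_Y||N_Y|=(q^\delta+1)q^{m-\delta}$ subspaces which pairwise
meet in $Y$.

Finally, suppose that $gX_{Y,\Xi}$ and $g'X_{Y',\Xi'}$, with $Y\neq Y'$, contain a
common $t$-subspace $T$. Then $Z=T\cap W$ lies in $Y\cap Y'$, and $Z\neq0$ because
$\dim\pi T\leq\delta$. Thus $[T]\in\Omega$. Since $g,g'\in G_Z$, this orbit belongs
to both chosen entries, a contradiction. So we have a code of the
size~(\ref{eq:goal}), and it remains to verify (M1)--(M3).

\emph{4) Conditions (M1) and (M2).} Fix $[T]\in\Omega$. Let $Z=T\cap W$, $S=\pi T$,
and $u=\delta-\dim Z\geq1$, so that $\dim S=u+1$. Only the tasks with
$Y\supseteq Z$ can have $[T]$ in an entry. There are
$\G{m-\delta+u}{u}=O(q^{um})$ such $Y$. The orbit has at most $|N_Z|$ members, so
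by~(\ref{eq:cand})
\begin{equation}
\label{eq:single}
\Pr\bigl[[T]\in e_{Y,\Xi}\bigr]=O(q^{-um}).
\end{equation}
This gives (M2).

Let $\xi_Y$ be the sum of the probabilities~(\ref{eq:single}) over
$\Xi\in\Sigma_Y$. It is a function of $\Sigma_Y$. A random candidate for a random
member of the random set $\Sigma_Y$ is uniformly distributed among the $k$-subspaces
which meet $W$ in $Y$. Hence, by~(\ref{eq:p}),
$$\mathbb{E}\,\xi_Y\leq|\Sigma_Y||N_Z|\,p(\delta,u+1)
=\frac{|N_Z|}{|N_Y|}\cdot\frac{p(\delta,u+1)}{p(\delta,1)} .$$
The ratio $|N_Z|/|N_Y|$ is at most $q^{k\delta}$. It equals $1$ unless $Y/Z$ meets
$(W'+Z)/Z$ nontrivially. The latter space has codimension at least $L-\delta$ in
$W/Z$, so this happens for a proportion at most $q^{2\delta-L}$ of the subspaces
$Y\supseteq Z$. The average of the ratio is therefore at most
$1+q^{k\delta+2\delta-L}\leq5/4$. By~(\ref{eq:slack}),
$\sum_Y\mathbb{E}\,\xi_Y\leq5/8$.

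The $O(q^{um})$ variables $\xi_Y$ are independent, and each is $O(q^{-um})$. By
Hoeffding's inequality, their sum exceeds $3/4$ with probability at most
$\exp(-\eta q^m)$ for some constant $\eta>0$. As $|\Omega|\leq q^{nt}$, we can fix
the sets $\Sigma_Y$ so that (M1) holds for all orbits, with $\varepsilon=1/4$.

\emph{5) Condition (M3).} Let $[T']\neq[T]$, $Z'=T'\cap W$, and $S'=\pi T'$. The
entry of a candidate $X$ contains both orbits exactly when $gT+g'T'\subseteq X$ for
some $g\in G_Z$ and $g'\in G_{Z'}$. There are three cases.
\begin{itemize}
\item Case 1: $Z\neq Z'$. By symmetry assume that $Z'\not\subseteq Z$. Only
$O(q^{(u-1)m})$ subspaces $Y$ contain $Z+Z'$. By~(\ref{eq:single}), the sum in (M3)
is $O(q^{-m})$.

\item Case 2: $Z=Z'$ and $S\neq S'$. It suffices to show that each task contributes
$O(q^{-(u+1)m})$. If $S\cap S'=0$, then each of the $O(q^{2m})$ pairs $(g,g')$ has
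probability $O(q^{-(2u+2)m})$ by~(\ref{eq:cand}), which is enough as $2u\geq u+1$.
Otherwise take $v\in T$ and $v'\in T'$ with $\pi v=\pi v'=x\neq0$. We must have
$v-v'+(g-g')(x)\in Y$. This leaves at most $q^\delta$ values of $g-g'$, and so
$O(q^m)$ pairs. Each has probability $O(q^{-(u+2)m})$ by~(\ref{eq:cand}).

\item Case 3: $Z=Z'$ and $S=S'$. Let $f,f':S\to W/Z$ be the maps whose graphs are
$T/Z$ and $T'/Z$. The map $\varphi=f-f'+(g-g')|_S$ from $S$ to $W/Z$ is nonzero,
because the orbits differ. Its image must lie in $Y/Z$, which has dimension
$u<\dim S$. So $\varphi(x)=0$ for some nonzero $x\in S$. Since $N_Z\cap Z=0$, the
vector $x$ determines $g-g'$. Thus $\varphi$ is one of at most $|S|$ maps which do
not depend on $Y$, and $Y/Z$ contains the nonzero image of one of them. This leaves
$O(q^{(u-1)m})$ subspaces $Y$, and we conclude as in Case 1.
\end{itemize}
Lemma~\ref{lem:match} now provides the candidates required in step 3.
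\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and future research}
\label{sec:conclude}

For large lengths, the bound on codes which contain a lifted MRD code is exact
precisely when the dimension does not exceed the subspace distance. For larger
dimensions a divisibility condition prevents equality, but the bound gives the
correct asymptotic value. The following questions are left open.
\begin{enumerate}
\item Is the bound attained for all $n\geq2k$ when $k\leq2\delta$? For distance $4$
the only undecided case is $(n,k)=(9,4)$, where Theorem~\ref{thm:odd} falls short of
the bound by $\G{5}{2}(q^3+1)$ codewords.

\item Does $\F_2^{2\delta}$ have a large palette of spreads? This is the main
obstacle to a binary version of Theorem~\ref{thm:even}.

\item How small can $n_0(q,k)$ be taken? The proofs in Section~\ref{sec:large} give
no useful estimate.

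\item What is the order of magnitude of $\cU_q(n,2\delta,k)-\bA_q(n,2\delta,k)$ for
$k>2\delta$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Beu74} A. Beutelspacher, ``On parallelisms in finite projective spaces,''
\emph{Geom. Dedicata}, vol.~3, 1974.

\bibitem{BE12} S. R. Blackburn and T. Etzion, ``The asymptotic behavior of
Grassmannian codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{CIJ} C. J. Colbourn, C. Ingalls, J. Jedwab, M. Saaltink, K. W. Smith, and
B. Stevens, ``Sets of mutually orthogoval projective and affine planes,''
arXiv:2210.11961.

\bibitem{CKMP} A. Cossidente, S. Kurz, G. Marino, and F. Pavese, ``Combining
subspace codes,'' arXiv:1911.03387.

\bibitem{DP} M. Delcourt and L. Postle, ``Finding an almost perfect matching in a
hypergraph avoiding forbidden submatchings,'' arXiv:2204.08981.

\bibitem{Del78} P. Delsarte, ``Bilinear forms over a finite field, with applications
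to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, 1978.

\bibitem{Den72} R. H. F. Denniston, ``Some packings of projective spaces,''
\emph{Atti Accad. Naz. Lincei Rend.}, vol.~52, 1972.

\bibitem{ES09} T. Etzion and N. Silberstein, ``Error-correcting codes in projective
spaces via rank-metric codes and Ferrers diagrams,'' \emph{IEEE Trans. Inf. Theory},
vol.~55, 2009.

\bibitem{ES13} T. Etzion and N. Silberstein, ``Codes and designs related to lifted
MRD codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1102.2593.

\bibitem{Gab85} E. M. Gabidulin, ``Theory of codes with maximum rank distance,''
\emph{Probl. Inf. Transm.}, vol.~21, 1985.

\bibitem{GY} M. Gadouleau and Z. Yan, ``Constant-rank codes and their connection to
constant-dimension codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{Hei} D. Heinlein, ``New LMRD bounds for constant dimension codes and
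improved constructions,'' arXiv:1801.04803.

\bibitem{HK17} D. Heinlein and S. Kurz, ``Coset construction for subspace codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{KK} R. Koetter and F. R. Kschischang, ``Coding for errors and erasures in
random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{Kurz} S. Kurz, ``A note on the linkage construction for constant dimension
codes,'' arXiv:1906.09780.

\bibitem{LF} H. Li and F.-W. Fu, ``New constant dimension codes from the inserting
mixed dimension construction and multilevel construction,'' arXiv:2502.12518.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge
University Press, 1997.

\bibitem{LCF} S. Liu, Y. Chang, and T. Feng, ``Parallel multilevel constructions for
constant dimension codes,'' arXiv:1911.01878.

\bibitem{She16} J. Sheekey, ``A new family of linear maximum rank distance codes,''
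\emph{Adv. Math. Commun.}, vol.~10, 2016.

\bibitem{SKK08} D. Silva, F. R. Kschischang, and R. Koetter, ``A rank-metric
approach to error control in random network coding,'' \emph{IEEE Trans. Inf.
Theory}, vol.~54, 2008.

\bibitem{TR10} A.-L. Trautmann and J. Rosenthal, ``New improvements on the
echelon-Ferrers construction,'' in \emph{Proc. 19th Int. Symp. Mathematical Theory
of Networks and Systems}, 2010.

\bibitem{XC} L. Xu and H. Chen, ``New constant-dimension subspace codes from maximum
rank distance codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\end{thebibliography}

\end{document}
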